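\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\def\bC{\mathbf{C}}
\def\oby{\otimes}
\def\e{\varepsilon}
\def\tl{\triangleleft}
\def\id{\mathrm{id}}
\def\exd{\mathrm{d}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\hor{\mathrm{hor}}
\def\dbc{d_{\mathrm{bc}}}

\title{\bf Quantum Bundle Description of the de Rham Complex of the Irreducible Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional left-covariant calculi on $\bC_q[G]$ which make an irreducible quantum flag manifold, with its Heckenberger--Kolb calculus, the base of a quantum principal bundle, and we find those having a strong connection. In every type, one of them is a quotient of a bicovariant calculus and has a one-dimensional fibre calculus. Passing to higher forms, we give a necessary and sufficient condition for a fibre calculus to be compatible with the two-forms of the base. We then determine, for every irreducible flag manifold, the least dimension of a bundle whose basic forms are the entire Heckenberger--Kolb de Rham complex, both among all bundles and among quotients of bicovariant calculi. Below these dimensions the K\"ahler form vanishes on the total space.
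\end{abstract}

\section{Introduction}

The irreducible quantum flag manifolds $\bC_q[G/L]$ have a differential geometry remarkably close to the classical one. Heckenberger and Kolb showed that each carries a canonical covariant first-order calculus \cite{HK2}, and that its maximal prolongation is a de Rham complex with the classical rank in every degree \cite{HK3}. Classically, one computes with this complex by pulling it back to the group, where it becomes the complex of basic forms of the principal bundle $G\to G/L$.

The quantum principal bundles of Brzezi\'nski and Majid \cite{BM} allow the same to be done for the Podle\'s sphere \cite{Ma2}. \'O Buachalla \cite{OB} treated all quantum projective spaces. He obtained their one-forms from a $(2N-1)$-dimensional quotient of the standard bicovariant calculus on $\bC_q[SU_N]$, proved that this gives a quantum principal bundle with a strong connection, and suggested that the other flag manifolds should have similar descriptions. The method was extended to the Grassmannians in \cite{CMO,KOS}. Its extension to the remaining types is left open in \cite{CDO}, where a circle bundle is used instead. Kr\"ahmer \cite{Kr} had induced the holomorphic and anti-holomorphic one-forms from calculi on $\bC_q[G]$, and Tanisaki \cite{Ta} has recently obtained the whole anti-holomorphic complex from a calculus on $\bC_q[G]$ with no vertical forms.

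Forms of mixed bidegree are a different matter, since they involve the curvature of the bundle. We shall see that, for $N\geq 3$, the calculi on $\bC_q[SU_N]$ used in \cite{OB,CMO,KOS} cannot carry them: the K\"ahler form of the base is zero in every extension of these calculi to higher forms.

The aim of this paper is to find all the bundles over an irreducible quantum flag manifold, and to determine how large a bundle must be in order to contain the whole de Rham complex. Theorem \ref{class} gives the classification, and its corollaries extend the construction of \cite{OB} to all types. Theorem \ref{two} characterises the fibre calculi which are compatible with two-forms. The main result, Theorem \ref{main}, states that the least dimension of a bundle whose basic forms are the Heckenberger--Kolb complex is the number $d$ in the table below. If one asks, as in \cite{OB}, for a quotient of a finite-dimensional bicovariant calculus, then the least dimension is $\dbc$. Both values are attained by bundles with strong connections. Here $M$ is the complex dimension of the flag manifold.
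\[
\begin{array}{l|c|c|c|c}
 & M & \dim G & d & \dbc\\ \hline
\bC P^1 & 1&3&3&d\\
\bC P^{N-1},\ N\geq3 & N-1&N^2-1&N^2-1&d+1\\
\mathrm{Gr}(n,N),\ 2\leq n\leq N-2 & n(N-n)&N^2-1&N^2&d\\
\text{Lagrangian Grassmannian } \mathrm{LG}_n,\ n\geq2 & \binom{n+1}{2}&2n^2+n&2n^2+n&d+1\\
\text{spinor variety } \mathrm{OG}_n,\ n\geq4 & \binom{n}{2}&2n^2-n&2n^2-n&d+1\\
\text{quadric } \mathrm{Q}_5 &5&21&26&d+1\\
\text{quadric } \mathrm{Q}_n,\ n\geq7 &n&\binom{n+2}{2}&n^2+2n&d+1\\
\text{Cayley plane } (E_6)&16&78&288&d+1\\
\text{Freudenthal variety } (E_7)&27&133&783&d+1
\end{array}
\]
The list is complete, as $\mathrm Q_3=\mathrm{LG}_2$, $\mathrm Q_4=\mathrm{Gr}(2,4)$, and $\mathrm Q_6=\mathrm{OG}_4$.

\bigskip

Section 2 fixes notation and states the known results that we use, and Section 3 describes the bicovariant calculi on the fibre. In Section 4 we classify the bundles and discuss their connections. In Section 5 we frame the higher forms and prove a criterion for the de Rham complex to embed, which is applied in Section 6. Section 7 treats the obstruction in degree two, and Section 8 deduces the optimal dimensions.

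\section{Preliminaries on Quantum Principal Bundles}

Throughout, $0<q<1$, multiplication maps are written $m$, and a superscript $+$ on a subspace of a Hopf algebra means intersection with $\ker\e$.

\subsection{Quantum Flag Manifolds}

Let $\mathfrak g$ be a complex simple Lie algebra, with simple roots $\alpha_i$, fundamental weights $\varpi_i$, and weight lattice $P$. Let $U=U_q(\mathfrak g)$ have generators $E_i,F_i$, and $K_\lambda$ for $\lambda\in P$, with $K_i=K_{\alpha_i}$, $q_i=q^{(\alpha_i,\alpha_i)/2}$, and
\[
\Delta E_i=E_i\oby K_i+1\oby E_i,\qquad \Delta F_i=F_i\oby1+K_i^{-1}\oby F_i .
\]
Fix a simple root $\alpha=\alpha_x$ having coefficient one in the highest root, and put $\varpi=\varpi_x$. The subalgebra $U_L$ is generated by the $K_\lambda$ and the $E_j,F_j$ with $j\neq x$. We write $\mathfrak l'$ for the semisimple part of the Levi subalgebra and $Q_L$ for its root lattice.

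Let $A=\bC_q[G]$ be the Hopf algebra of matrix coefficients of finite-dimensional type $1$ modules, let $\pi:A\to H=\bC_q[L]$ be restriction to $U_L$, and let $B=\bC_q[G/L]$ be the algebra of right $H$-coinvariants. Then $\ker\pi=B^+A$. We regard $U$ and $H^\circ$ as Hopf subalgebras of the Hopf dual $A^\circ$, and write $X\tl Z=S(Z_{(1)})XZ_{(2)}$. A subspace of $A^\circ$ is \emph{stable} if it is preserved by $\tl\,U_L$. A finite-dimensional stable subspace is also preserved by $\tl\,H^\circ$. Set
\[
T_+=E_x\tl U_L,\qquad T_-=(K_xF_x)\tl U_L,\qquad D=T_+\oplus T_- .
\]
The action of $K_\varpi$ defines a grading, which we call the \emph{charge}, with $T_\pm$ of charge $\pm1$ and $H^\circ$ of charge $0$. We use the following facts \cite{HK2,HK3,Zw,KTS}.
\begin{enumerate}
\item[(F1)] The $U_L$-modules $T_\pm$ are simple, mutually dual, and of dimension $M$. Their weight spaces are one-dimensional, so the tensor product of any two of them is multiplicity-free. For $X\in T_\pm$ we have $\Delta X=1\oby X+X_{(0)}\oby X_{(1)}$, where the last term defines a $U_L$-coaction on $T_\pm$.
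\item[(F2)] The algebra $N_\pm$ generated by $T_\pm$ is Koszul, with Hilbert series $(1-t)^{-M}$. We denote its space of relations by $R_\pm\subseteq T_\pm\oby T_\pm$. Multiplication $N_+\oby N_-\oby U_L\to U$ is bijective, as it is for any other order of the factors, and restriction $N_+N_-\to B^*$ is injective.
\item[(F3)] The Heckenberger--Kolb calculus $\Omega^1(B)$ has tangent space $D|_B$. Its maximal prolongation satisfies $\Omega^n(B)\simeq A\,\square_H\Phi^n$, where $\Phi^n=\Omega^n(B)/B^+\Omega^n(B)$ has dimension $\binom{2M}{n}$. Up to scale there is one non-zero left-invariant two-form $\kappa$, the \emph{K\"ahler form} (see \cite{Mt}).
\end{enumerate}

\begin{lem}\label{pbw}
Multiplication $N_+\oby N_-\oby H^\circ\to A^\circ$ is injective.
\end{lem}
\begin{proof}
Let $\{X_i\}$ be a basis of the part of $N_+N_-$ of total degree $n$. By (F1), $\Delta X_i=\sum_lX_l\oby f_{li}$ up to terms whose first leg has lower degree. Here $(f_{li})$ is the matrix of a comodule, and so is invertible. Suppose that $\sum_iX_iZ_i$ is the top part of an element of the kernel. Evaluating on products $ba$, for $b\in B$ and $a\in A$, and using (F2), we get $\sum_if_{li}Z_i=0$ for all $l$. Hence every $Z_i$ is zero.
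\end{proof}

We also need a form of the fundamental theorem of Hopf modules.

\begin{lem}\label{hopf}
Let $\phi:N\to N'\oby H^\circ$ be a map of right $H^\circ$-comodules, where $N,N'$ are finite-dimensional and the target has the tensor product coaction. Its right $H^\circ$-linear extension to $N\oby H^\circ$ is zero, surjective, or bijective exactly when $\phi_0=(\id\oby\e)\phi$ is.
\end{lem}
\begin{proof}
If $f,f'$ are the invertible matrices of the coactions, then $f'\phi=\phi_0f$ as matrices over $H^\circ$.
\end{proof}

\subsection{Bundles and Higher Forms}

A finite-dimensional left-covariant calculus on $A$ corresponds to a finite-dimensional right coideal $\T\subseteq A^\circ$ containing $1$ \cite[Chapter 14]{KS}. Writing $T=\T^+$, we have $\Omega^1(A)=A\oby T^*$ and $\exd a=a_{(1)}\oby[a_{(2)}]$, where $[a]$ is evaluation at $a$. The \emph{dimension} of the calculus is $\dim T$. It gives a quantum principal $H$-bundle in the sense of \cite{BM} exactly when $\T$ is stable. In that case the fibre calculus corresponds to $\T\cap H^\circ$, and the restriction to $B$ corresponds to $\T|_B$ \cite{HK1,Ma2,OB}.

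\begin{defn}
A \emph{bundle} is a finite-dimensional stable right coideal $\T\subseteq A^\circ$ such that $1\in\T$ and $\T|_B=(\bC1\oplus D)|_B$. It is of \emph{bicovariant type} if its calculus is a quotient of a finite-dimensional bicovariant calculus on $A$, that is, if $\T\tl U$ is finite-dimensional.
\end{defn}

A \emph{connection} is a left $A$-linear, right $H$-colinear projection $\Pi$ of $\Omega^1(A)$ with kernel $A\Omega^1(B)A$. As in \cite{OB}, it is \emph{strong} if $\id-\Pi$ takes values in $A\Omega^1(B)$.

The maximal prolongation of $\Omega^1(A)$ is $\Omega^\bullet(A)=A\oby\Lambda$, where $\Lambda$ is the quadratic algebra on $T^*$ whose relations are the annihilator of
\[
R=\{r\in T\oby T\mid m(r)\in T\}.
\]
In particular $\Lambda^2=R^*$. Every extension of $\Omega^1(A)$ to a differential calculus is a quotient of this one. By universality, a bundle gives a map of differential graded algebras
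\[
\iota:\Omega^\bullet(B)\to\Omega^\bullet(A).
\]
We call the bundle \emph{faithful} if $\iota$ is injective. The map $(\e\oby\id)\iota$ descends to an $H$-comodule map $\bar\iota:\Phi^n\to\Lambda^n$, and $\iota(\omega)=\omega_{(-1)}\oby\bar\iota(\omega_{(0)})$. Thus $\iota$ is injective whenever $\bar\iota$ is.

Finally, we recall some facts on Koszul algebras \cite{PP,WW}. Koszulity is preserved by cocycle twists, by passing to the opposite algebra, and by twisted tensor products along bigraded bijections. A graded algebra is Koszul if its associated graded algebra, for a filtration induced from the generators, is Koszul. The Hilbert series of a Koszul algebra and of its quadratic dual satisfy $h_{\G^!}(t)h_\G(-t)=1$.

\section{Bicovariant Calculi on the Fibre}

By an \emph{object} we mean a finite-dimensional right $U_L$-module of type $1$, with a right $H^\circ$-coaction $\delta$ satisfying the Yetter--Drinfeld condition
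\[
\delta(v\tl Z)=v_{(0)}\tl Z_{(2)}\oby S(Z_{(1)})v_{(1)}Z_{(3)}.
\]
Objects form a braided category, with $\sigma_{N,N'}(v\oby w)=w_{(0)}\oby v\tl w_{(1)}$. The finite-dimensional stable right coideals of $H^\circ$ are objects. We call them the \emph{subobjects} of $H^\circ$, and those containing $1$ correspond to the finite-dimensional bicovariant calculi on $H$.

Let $V_\lambda$ be the simple type $1$ module of $L$-dominant highest weight $\lambda\in P$. Let $\cR$ be the universal $R$-matrix of $U_L$, with the $E_j$ in its first leg. For a right module $V$, let $V^+$ be $V$ with the coaction defined by $\cR_{21}^{-1}$, and let $V^-$ be the dual module with the coaction defined by $\cR$. Both constructions respect tensor products up to isomorphism. The highest weight vector $v^+$ of $V^+_\lambda$ and the lowest weight vector $v^-$ of $V^-_\lambda$ satisfy
\[
v^+\tl F_j=0,\qquad v^-\tl E_j=0,\qquad \delta v^\pm=v^\pm\oby K_{-\lambda}.
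\]
A coaction is determined by its value on a generator, so $T_\pm\simeq V^\pm_{-\alpha}$.

In what follows $\zeta$ denotes a character of $P/Q_L$, viewed as a central grouplike element of $H^\circ$. An example is $k=K_{-2\varpi}$. We put $C_\lambda=K_{-2\lambda}\tl U_L$.

\begin{lem}\label{simple}
The object $V^+_\mu\oby V^-_\nu\oby\bC\zeta$ is simple, and it determines the restrictions of $\mu$ and $\nu$ to $\mathfrak l'$. The only subobject of $H^\circ$ isomorphic to $V^+_\lambda\oby V^-_\lambda\oby\bC\zeta$ is $\zeta C_\lambda$, and the counit corresponds to the invariant pairing of $V_\lambda^+$ with $V_\lambda^-$.
\end{lem}
\begin{proof}
The coaction is triangular, so a non-zero subobject contains a common eigenvector for $H$. Consider the matrix coefficients between a lowest weight vector $w$ of a left module and $E_jw\neq0$. Up to invertible diagonal factors, they act as the nilpotent operators $F_j\oby1$ and $1\oby E_j$. The eigenvector is therefore a multiple of $v^+\oby v^-\oby\zeta$, which generates the module. Its weight $\mu-\nu$ and its grouplike $\zeta K_{-\mu-\nu}$ determine the two restrictions.

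If $e$ is the invariant pairing, then $v\mapsto e(v_{(0)})v_{(1)}$ is a non-zero morphism onto $\zeta C_\lambda$. Any isomorphic subobject is generated by an element $Z$ with $\Delta Z=Z\oby\zeta K_{-2\lambda}$, and such an element is a multiple of $\zeta K_{-2\lambda}$.
\end{proof}

We use the following results of Joseph and Letzter, and their interpretation through the quantum Killing form \cite{JL,BS,Ma1,DM,VY}.
\begin{enumerate}
\item[(F4)] The sum $\mathcal F=\bigoplus_\lambda C_\lambda$ is a subalgebra, in which $C_\lambda C_\mu$ is the sum of the $C_\nu$ with $V_\nu\subseteq V_\lambda\oby V_\mu$. The invariants of $C_\lambda$ are spanned by an element $z_\lambda$ with $\e(z_\lambda)\neq0$, and the $z_\lambda$ multiply like the characters of $L$. If $\lambda$ is dominant for $\mathfrak g$, then $K_{-2\lambda}\tl U$ is the tensor product of the corresponding simple $U$-module with its dual.
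\item[(F5)] The quantum Killing form, composed with the inverse antipode, gives a linear bijection $J:H\to\mathcal F$. It takes the simple subcoalgebras to the spaces $C_\lambda$, and $\mathrm{Ad}$-stable right ideals to stable two-sided ideals. The matrix coefficients of a simple type $1$ module, composed with $J$, span one of the $C_\lambda$. Moreover, $J$ identifies $\mathcal F$, up to passing to the opposite algebra, with a cocycle twist of $H$ for the left and right regular actions of $U_L$.
\end{enumerate}

For semisimple groups the next lemma is due to Baumann and Schmitt \cite{BS}. We give a proof covering the reductive case, where there are non-split extensions.

\begin{lem}\label{factors}
Every composition factor of a subobject $C\subseteq H^\circ$ is isomorphic to some $\zeta C_\lambda$, and this $\zeta C_\lambda$ is contained in $C$.
\end{lem}
\begin{proof}
Let $\mathcal Q=\mathcal F/J(C^\perp)$ and $g=K_{-2\eta}$, where $\eta=\sum_i\varpi_i$. We first show that $g$ is invertible in $\mathcal Q$. Since $g\mathcal Q=\mathcal Qg$, Fitting's lemma decomposes $\mathcal Q$, for large $n$, as the direct sum of the two-sided ideals $g^n\mathcal Q$ and $\ker g^n$. These are idempotent and graded by weights, so they are stable under the skew derivations $E_j,F_j$. Hence $C_\lambda$ vanishes in $\mathcal Q/g^n\mathcal Q$ whenever $\lambda-n\eta$ is $L$-dominant. The corresponding characters $\chi_\lambda$ have no common zero. Indeed, by Weyl's formula $\lambda\mapsto\chi_\lambda(t)$ is an exponential polynomial, and if it vanished on a translate of the dominant cone it would vanish at $0$. These $z_\lambda$ therefore generate the unit ideal, and $\mathcal Q=g^n\mathcal Q$.

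Thus $\mathcal Q$ is a module over $U'=\mathcal F[g^{-1}]$, the algebra generated by the $E_j$, $K_jF_j$, and $K_{2\lambda}$. As $U_L$ is free of finite rank over $U'$, we can embed $\mathcal Q$ in a finite-dimensional left $U_L$-module. By complete reducibility over $U_q(\mathfrak l')$, this is a direct sum of modules $W_\lambda\oby V_\lambda$, where the $E_j,F_j$ act as zero on $W_\lambda$. An element $y\in C_\mu$ acts on such a summand as $K_{-2\mu}\oby y$. By (F5) it follows that $C\subseteq\sum_\lambda Z_\lambda C_\lambda$, for finite-dimensional subcoalgebras $Z_\lambda$ of $\bC[P/Q_L]^\circ$. Each $Z_\lambda$ is a sum of coalgebras with one-dimensional coradical $\bC\zeta$. So $C$ lies in a sum of subobjects, each of which has all its composition factors isomorphic to a single $\zeta C_\lambda$. It decomposes in the same way, and Lemma \ref{simple}, applied to the socle of each summand, finishes the proof.
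\end{proof}

\begin{lem}\label{kos}
Suppose that $(\nu,\varpi)\neq0$. Suppose also that $V_\nu$ is either the vector representation of a simple factor $\mathfrak{sl}_n$ of $\mathfrak l'$, or its dual, or the four-dimensional representation of $\mathfrak l'=\mathfrak{sp}_4$. Then $\M_\nu=\bigoplus_{b\geq0}(C_\nu)^b$ is Koszul. For $\mathfrak{sl}_n$ its Hilbert series is $(1-t)^{-n^2}$.
\end{lem}
\begin{proof}
By (F5) it is enough to treat the graded subalgebra $\cO\subseteq H$ generated by the matrix coefficients $t_{il}$ of such a representation. For $\mathfrak{sl}_n$ this is the algebra of quantum matrices, which is a PBW algebra.

For $\mathfrak{sp}_4$, choose a weight basis with $F_av_1=v_2$, $F_bv_2=v_3$, $F_av_3=v_4$. Feigin's homomorphism, obtained by restricting an iterated coproduct to Borel subalgebras of rank one, maps $\cO$ to an algebra with a basis of monomials $x^md^\mu y^n$, for $m,n\in\mathbf N^4$ and $\mu\in P$. These multiply in the usual way up to powers of $q$. Such a monomial occurs in the image of $f$ exactly when
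\[
f\big(F_a^{m_1}F_b^{m_2}F_a^{m_3}F_b^{m_4}\,1_\mu\,E_b^{n_4}E_a^{n_3}E_b^{n_2}E_a^{n_1}\big)\neq0,
\]
where $1_\mu$ is the projection onto weight $\mu$. Order the monomials first by a group order on $P$ in which lower weights are larger, and then lexicographically with $x_4>\dots>x_1>y_4>\dots>y_1$. Put $d_i=d^{\,\mathrm{wt}(v_i)}$, so that $d_1d_4=d_2d_3$ is the only relation among the $d_i$. The leading monomials of the $t_{il}$ are
\[
\begin{pmatrix}
d_1&d_1y_3&d_1y_2y_3&d_1y_1y_2y_3\\
x_3d_1&d_2&d_2y_4&d_2y_3y_4\\
x_2x_3d_1&x_4d_2&d_3&d_3y_3\\
x_1x_2x_3d_1&x_3x_4d_2&x_3d_3&d_4
\end{pmatrix}.
\]
Let $\Gamma$ be the semigroup they generate. Dividing the entries by $d_1$, we obtain $1$, the ten independent monomials $x_2x_3$, $x_1x_2x_3$, $y_2y_3$, $y_1y_2y_3$,
\[
g_1=x_4d_2/d_1,\quad g_2=x_3,\quad g_3=d_3/d_1,\quad g_4=y_3,\quad g_5=y_4d_2/d_1,\quad g_6=d_2/d_1,
\]
and the five products $g_1g_2,\ g_2g_3,\ g_3g_4,\ g_4g_5,\ g_3g_6$. These are the antichains of the poset $\{(i,l)\mid1\leq i\leq l\leq4\}$, with $g_1,\dots,g_6$ corresponding to $(1,3)$, $(2,2)$, $(1,4)$, $(3,3)$, $(2,4)$, $(2,3)$. So $\bC[\Gamma]$ is the toric ring of a chain polytope. By Hibi and Li \cite{HL} it is an algebra with quadratic straightening laws on the lattice of order ideals, and hence is Koszul. The same then holds for the twisted algebra $\bC_q[\Gamma]$. The lattice has sixteen elements and ten incomparable pairs, so $\Gamma$ has $136-10=126$ elements of degree two.

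Now $\dim\cO_2=10^2+5^2+1=126$. Choosing one quadratic word for each of these elements therefore gives a basis of $\cO_2$. Comparing leading monomials, we see that each quadratic relation of $\bC_q[\Gamma]$ holds in $\cO$ modulo words with smaller leading monomial. If we filter $\cO$ by the leading monomials of words, then $\mathrm{gr}\,\cO$ is consequently a quotient of $\bC_q[\Gamma]$. Words with distinct leading monomials are independent, so $\mathrm{gr}\,\cO=\bC_q[\Gamma]$, and $\cO$ is Koszul.
\end{proof}

\section{Quantum Principal Bundle Structures and Connections}

Using Lemma \ref{pbw} we identify $DH^\circ$ with $D\oby H^\circ$, and we put $p=\id\oby\e:DH^\circ\to D$. This map is $U_L$-linear, and $y|_B=p(y)|_B$.

\begin{thm}\label{class}
The bundles are precisely the spaces $\T=C\oplus Y_+\oplus Y_-$, where $C$ is a subobject of $H^\circ$ containing $1$, and $Y_\pm$ is a non-zero subobject of $T_\pm\oby C$. The fibre calculus is the one given by $C$.
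\end{thm}
\begin{proof}
Let $\{X_i\}$ be a basis of $D$, with coaction matrix $(f_{li})$, and choose $b_l\in B^+$ with $X_i(b_l)=\delta_{il}$. Let $y$ belong to a bundle. The coideal property gives
\[
y(ba)=\sum\nolimits_lX_l(b)g_l(a),\qquad g_l(a)=y(b_la),\qquad(b\in B^+,\ a\in A).
\]
The $X_l$ vanish on $(B^+)^2$, so $g_l$ vanishes on $B^+A$, and hence lies in $H^\circ$. Define $Z_i\in H^\circ$ by $\sum_if_{li}Z_i=g_l$. Then $y-\sum_iX_iZ_i$ vanishes on $B^+A$ as well. Thus $\T\subseteq H^\circ\oplus DH^\circ$, and the charge decomposes $\T$ as $C\oplus Y_+\oplus Y_-$.

For $y=\sum_iX_iZ_i$ we have
\[
\Delta y=\delta y+\sum\nolimits_i(Z_i)_{(1)}\oby X_i(Z_i)_{(2)},
\]
where $\delta$ is the tensor product coaction. So a stable space $C\oplus Y_+\oplus Y_-$ is a right coideal exactly when $C$ is a subobject of $H^\circ$ and $Y_\pm$ is a subobject of $T_\pm\oby C$. It has the required restriction to $B$ exactly when $p(Y_\pm)=T_\pm$. By Lemma \ref{hopf} and the simplicity of $T_\pm$, this means that $Y_\pm\neq0$.
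\end{proof}

From now on we write $Y=Y_+\oplus Y_-$. Note that $\dim Y_\pm\geq M$.

\begin{cor}\label{conn}
Every bundle has a unique left-covariant connection. It is strong if and only if $\dim Y_+=\dim Y_-=M$, and otherwise no connection is strong.
\end{cor}
\begin{proof}
The space $A\Omega^1(B)A$ is the kernel of the restriction $A\oby T^*\to A\oby(C^+)^*$, which is $A\oby Y^*$. By charge, $(C^+)^*$ is the only $H$-comodule complement of $Y^*$. On the other hand $A\Omega^1(B)=A\oby[B]$, and $[B]\subseteq Y^*$ has dimension $2M$.
\end{proof}

We call a bundle \emph{strong} if $\dim Y_\pm=M$. In this case we use $p$ to identify $Y_\pm$ with $T_\pm$ as modules, although their coactions may differ. By Lemma \ref{hopf}, multiplication $Y_\pm\oby H^\circ\to T_\pm H^\circ$ is then bijective.

\begin{cor}
For every irreducible quantum flag manifold, $\bC1\oplus\bC k\oplus Dk$ is a strong bundle of bicovariant type. It has dimension $2M+1$, and its fibre calculus is one-dimensional.
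\end{cor}
\begin{proof}
The elements $k\tl E_x$ and $k\tl F_x$ are non-zero multiples of $E_xk$ and $K_xF_xk$. Hence $Dk\subseteq k\tl U$, which is finite-dimensional by (F4).
\end{proof}

For projective space this is, up to conventions, the bundle of \cite{OB}.

\section{A Framing for the Higher Forms}

Let $\Omega^\bullet(H)=H\oby\Lambda_L$ be the maximal prolongation of the fibre calculus. The coaction of $H$ on $A$ extends to one-forms, and so by universality to a map of differential graded algebras $\widehat\Delta:\Omega^\bullet(A)\to\Omega^\bullet(A)\oby\Omega^\bullet(H)$. Following \DJ ur\dj evi\'c \cite{Du} (see also \cite{DLW}), a form $\omega$ is \emph{basic} if $\widehat\Delta\omega=\omega\oby1$. The next two results adapt his decomposition into horizontal and vertical parts.

\begin{lem}\label{span}
Let $R'\subseteq(Y\oplus Y_0)^{\oby2}$ be homogeneous for the parity of the number of factors $Y$, and suppose that $R'\cap(Y_0\oby Y)=0$. Let $\Lambda'$ and $\Lambda_0$ be the quadratic algebras whose relations are the annihilators of $R'$ and of $R'\cap Y_0^{\oby2}$. Then monomials in $Y_0^*$ lifting a basis of $\Lambda_0$ generate $\Lambda'$ as a left module over the subalgebra generated by $Y^*$.
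\end{lem}
\begin{proof}
The odd part of $R'$ projects injectively to $Y\oby Y_0$, so $Y_0^*Y^*\subseteq Y^*Y_0^*$ in $\Lambda'$. A relation of $\Lambda_0$, regarded as a functional on the even part of $R'$, factors through the projection to $Y\oby Y$. It is therefore equal in $\Lambda'$ to an element of $Y^*Y^*$. Now use induction on the number of letters from $Y_0^*$.
\end{proof}

\begin{prop}\label{basic}
For a strong bundle, let $\Lambda_\hor\subseteq\Lambda$ be the subalgebra generated by $Y^*$. Then $\Lambda_\hor=\bar\iota(\Phi)$, and $\Lambda\simeq\Lambda_\hor\oby\Lambda_L$ as graded vector spaces. The algebra of basic forms is
\[
(A\oby\Lambda_\hor)^H=\iota(\Omega^\bullet(B)).
\]
\end{prop}
\begin{proof}
Since $A\Omega^1(B)=A\oby Y^*$ is a sub-bimodule, its $n$-th power is $A\,\iota(\Omega^n(B))=A\oby\Lambda^n_\hor$. Applying $\e\oby\id$ gives the first claim. As $H$ is cosemisimple, the displayed equality follows from (F3).

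Multiplication is injective on $Y\oby C$. Since $m\sigma_{Y,C}=m$, it is injective on $C\oby Y$ too, whence $R\cap(C^+\oby Y)=0$. By Lemma \ref{span}, every form is a sum $\omega=\sum_I\omega_I\theta_I$, where $\omega_I\in A\oby\Lambda_\hor$ and the $\theta_I$ lift a monomial basis $\bar\theta_I$ of $\Lambda_L$. For $\theta\in T^*$ we have $\widehat\Delta\theta=\Delta_R\theta+1\oby\theta|_{C^+}$, with $\Delta_R$ the $H$-coaction. In particular, $\widehat\Delta=\Delta_R$ on $A\oby\Lambda_\hor$. Let $n$ be the greatest degree of a $\theta_I$ with $\omega_I\neq0$. The component of $\widehat\Delta\omega$ in $\Omega^\bullet(A)\oby\Omega^n(H)$ is then
\[
\sum\nolimits_{|I|=n}\Delta_R(\omega_I)(1\oby\bar\theta_I)\neq0 .
\]
So the $\omega_I$ are unique, and every basic form lies in $A\oby\Lambda_\hor$.
\end{proof}

Thus, for a faithful strong bundle, the basic forms are exactly the Heckenberger--Kolb complex. To decide faithfulness we need the commutation relations in $\T$. Write $\sigma=\sigma_{T_-,T_+}$. By Lemma \ref{simple} there is an isomorphism of objects
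\[
\gamma:T_-\oby T_+\to C_{-\alpha},\qquad K_xF_x\oby E_x\mapsto K_x^2/(q_x-q_x^{-1}).
\]
Evaluating on the cyclic vector $K_xF_x\oby E_x$, we find that $\sigma_{T_+,T_-}=\sigma^{-1}$, and that
\begin{equation}\label{cross}
m=m\sigma+\e\gamma-\gamma\qquad\text{on }T_-\oby T_+.
\end{equation}
For any bundle, the rule $ZX=(X\tl S^{-1}(Z_{(2)}))Z_{(1)}$, for $Z\in C$ and $X\in D$, is given by the inverse braiding. Using it to move the factors from $C$ to the right, we obtain a morphism
\[
\psi:Y\oby Y\to D\oby D\oby C^2,\qquad m\psi=m .
\]
Put $p_2=(\id\oby\id\oby\e)\psi$, so that $p_2(XZ\oby y)=X\oby p(y)\tl S^{-1}(Z)$. From $Z_{(2)}S^{-1}(Z_{(1)})=\e(Z)$ we get
\begin{equation}\label{ptwo}
p_2\,\sigma_{Y,Y}=\sigma_{D,D}\,(p\oby p).
\end{equation}
For a strong bundle $p_2$ is therefore bijective, and we may define a module isomorphism
\[
\tau:Y_-\oby Y_+\to Y_+\oby Y_-,\qquad p_2\tau=\sigma p_2 .
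\]
If $\tau$ is a morphism, then $\psi\tau=(\sigma\oby\id)\psi$ by Lemma \ref{hopf}, and (\ref{cross}) gives
\begin{equation}\label{comm}
[Y_-,Y_+]:=m(\id-\tau)(Y_-\oby Y_+)=m\big((\e\gamma-\gamma)\oby\id\big)\psi(Y_-\oby Y_+)\subseteq H^\circ.
\end{equation}

In the following criterion $s$ is a central indeterminate. It serves to remove unwanted relations, such as those between quantum determinants.

\begin{prop}\label{crit}
A strong bundle is faithful if it satisfies the following two conditions.
\begin{enumerate}
\item The spaces $R_\pm\subseteq Y_\pm\oby Y_\pm$ are subobjects, and $\tau$ is a morphism.
\item There are spaces $\bC1\subseteq C'\subseteq\widehat C\subseteq C[s^{\pm1}]$, where $C'$ and $\widehat C$ are finite sums of subobjects multiplied by powers of $s$, and there is an integer $e$, such that
\[
s^{2e}[Y_-,Y_+]\subseteq(C')^2+\widehat C,
\]
and such that the subalgebra $\K$ of $\bigoplus_n\widehat C^n/\widehat C^{n-1}$ generated by $C'/\bC1$ is Koszul.
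\end{enumerate}
\end{prop}
\begin{proof}
The module automorphism $p_2$ of $T_\pm\oby T_\pm$ preserves $R_\pm$, by multiplicity-freeness. By Lemma \ref{hopf}, $\psi(R_\pm)\subseteq R_\pm\oby H^\circ$. So $Y_\pm$ satisfies the relations of $N_\pm$. Multiplying elements of $Y_+$ and $Y_-$ thus gives comodule maps
\[
N_+^a\oby N_-^b\to N_+^a\oby N_-^b\oby H^\circ,
\]
where the source has the coaction coming from $Y_\pm$. Their $H^\circ$-linear extensions are surjective, because $H^\circ Y_\pm=Y_\pm H^\circ=T_\pm H^\circ$. By Lemma \ref{hopf} and a comparison of dimensions they are bijective. Hence $Y_\pm$ generates an algebra $S_\pm\simeq N_\pm$, and multiplication is injective on $S_+\oby S_-\oby H^\circ$.

Put $\widehat\T=\widehat C\oplus s^eY\subseteq A^\circ[s^{\pm1}]$. Since $\widehat CY_\pm=Y_\pm\widehat C$, the second condition gives
\[
\widehat\T^n=\bigoplus\nolimits_{a+b\leq n}s^{e(a+b)}S_+^a\oby S_-^b\oby\widehat C^{\,n-a-b}.
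\]
It also shows that the subalgebra $\G$ of $\bigoplus_n\widehat\T^n/\widehat\T^{n-1}$ generated by $s^eY$ and $C'/\bC1$ is $S_+\oby S_-\oby\K$ as a graded space. Filtering by $a+b$ turns $\G$ into an iterated twisted tensor product of three Koszul algebras. So $\G$ is Koszul, and
\[
h_{\G^!}(t)=(1+t)^{2M}h_{\K^!}(t).
\]

Setting $s=1$ maps $\G_1$ into $\T/\bC1\simeq T$, and maps the relations of $\G$ into $R$. Dually we get an algebra map $\Lambda\to\G^!$ which is the identity on $Y^*$. Let $\mathcal H$ be the image of $\Lambda_\hor$. By Lemma \ref{span}, Proposition \ref{basic}, and (F3), we have the coefficientwise inequalities
\[
(1+t)^{2M}h_{\K^!}\leq h_{\mathcal H}\,h_{\K^!},\qquad h_{\mathcal H}\leq h_{\bar\iota(\Phi)}\leq h_\Phi=(1+t)^{2M}.
\]
All of them must be equalities, and so $\bar\iota$ is injective.
\end{proof}

\section{Faithful Bundles}

We now give three constructions. The first applies in all types.

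\begin{prop}\label{A}
For $z\in\{1,k\}$, the strong bundle with $C=\bC1+\bC z+z^2C_{-\alpha}$ and $Y_\pm=T_\pm z$ is faithful. For $z=k$ it is of bicovariant type.
\end{prop}
\begin{proof}
As $Y_\pm\simeq T_\pm\oby\bC z$ and $\tau$ is a multiple of $\sigma$, the first condition of Proposition \ref{crit} holds. By (\ref{comm}), $[Y_-,Y_+]\subseteq z^2(\bC1+C_{-\alpha})$. Let $e=0$ if $z=1$, let $e=1$ if $z=k$, and put $\hat z=zs^e$. Take
\[
C'=\bC1+\bC\hat z,\qquad\widehat C=C'+\hat z^2C_{-\alpha}.
\]
The powers of $C_{-\alpha}$ are independent by (F4), since $(\alpha,\varpi)\neq0$. Hence $\K$ is $\bC$ or the polynomial ring $\bC[\hat z]$. For the last claim, note that $k^2C_{-\alpha}=C_{2\varpi-\alpha}$, and that $2\varpi-\alpha$ is dominant for $\mathfrak g$.
\end{proof}

The fibre can be made smaller when $V_{-\alpha}$ lies in the square of a smaller representation. With Bourbaki's numbering, put $\nu=\varpi_{n-1}-\varpi_n$ for $\mathrm{LG}_n$ and $\mathrm{OG}_n$, where $x=n$, and put $\nu=\varpi_3-\varpi_1$ for $\mathrm Q_5$, where $x=1$. Then $V_\nu$ has dimension $n$, $n$, and $4$ respectively, and satisfies the hypotheses of Lemma \ref{kos}. We have $-\alpha=2\nu$, $2\nu-\alpha_{n-1}$, and $2\nu-\alpha_3$ respectively, so $V_{-\alpha}\subseteq V_\nu\oby V_\nu$.

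\begin{prop}\label{B}
In these three cases, and for $z\in\{1,k\}$, the strong bundle with $C=\bC1+\bC z+zC_\nu$ and $Y_\pm=T_\pm z$ is faithful. For $z=k$ it is of bicovariant type.
\end{prop}
\begin{proof}
Argue as before with $C'=\widehat C=\bC1+\bC\hat z+\hat zC_\nu$, using $C_{-\alpha}\subseteq(C_\nu)^2$. Now $\K$ is $\M_\nu$ or $\bC[\hat z]\oby\M_\nu$, which is Koszul by Lemma \ref{kos}. The weight $\nu+\varpi$ is dominant for $\mathfrak g$.
\end{proof}

Finally, consider $\mathrm{Gr}(n,N)$ with $2\leq n\leq N-2$. Let $V_1,C_1$ and $V_2,C_2$ denote $V_\lambda,C_\lambda$ for $\lambda=\varpi_1$ and $\lambda=\varpi_{N-1}$ respectively. The modules $V_1,V_2$ have dimensions $n$ and $N-n$, they are non-trivial on different simple factors of $\mathfrak l'$, and $V_{-\alpha}=V_1^*\oby V_2^*$.

\begin{prop}\label{C}
The spaces $C=\bC1\oplus C_1\oplus C_2$, $Y_+=C_1\tl T_+$, and $Y_-=C_2\tl T_-$ form a faithful strong bundle of bicovariant type and of dimension $N^2$.
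\end{prop}
\begin{proof}
For $c\in C_1$ and $X\in T_+$ we have $c\tl X=cX-X_{(0)}(c\tl X_{(1)})$. As an element of $T_+\oby C_1$, this is $(\sigma_{T_+,C_1}^{-1}-\sigma_{C_1,T_+})(c\oby X)$, so $Y_+$ is a subobject. The module $K_{-2\varpi_1}\tl U=C_1\tl N_+N_-$ is isomorphic to $\bC^N\oby(\bC^N)^*$, whose part of charge one has dimension $M$. Hence $0<\dim Y_+\leq M$. The two simple summands of $T_+\oby C_1$ have dimensions $M$ and $(n^2-1)M$. Together with the same argument for $Y_-$, this gives
\[
Y_+\simeq(V_2^*)^+\oby V_1^-,\qquad Y_-\simeq V_2^+\oby(V_1^*)^- .
\]
So we have a strong bundle of bicovariant type, of dimension $n^2+(N-n)^2+2M=N^2$.

In both objects the $+$ part and the $-$ part are supported on the second and the first simple factor of $\mathfrak l'$ respectively. The tensor product of any two of them is therefore a direct sum of objects which are simple, and pairwise non-isomorphic, already as modules. Thus its submodules are subobjects and its module endomorphisms are morphisms. This gives the first condition of Proposition \ref{crit}.

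In (\ref{comm}), the term involving $\e\gamma$ lies in $C_2C_1$. The term involving $\gamma$ lies in a subobject of $H^\circ$ which is a quotient of $(V_2\oby V_2^*)^+\oby(V_1\oby V_1^*)^-$. By Lemmas \ref{simple} and \ref{factors}, this subobject is contained in $\bC1$. So we may take $e=0$ and $C'=\widehat C=\bC1\oplus sC_1\oplus s^{-1}C_2$. The spaces $C_1$ and $C_2$ commute. By (F4), the spaces $s^{a-b}C_1^aC_2^b\simeq C_1^a\oby C_2^b$ are independent, since $a-b$ and $(a\varpi_1+b\varpi_{N-1},\varpi)$ determine $a$ and $b$. Hence $\K=\M_{\varpi_1}\oby\M_{\varpi_{N-1}}$, which is Koszul.
\end{proof}

\section{The K\"ahler Form and the Fibre Calculus}

We return to arbitrary bundles, and determine which fibre calculi can accommodate the two-forms of the base.

\begin{thm}\label{two}
For a subobject $C\subseteq H^\circ$ containing $1$, the following are equivalent.
\begin{enumerate}
\item Some bundle with fibre $C$ has $\iota(\kappa)\neq0$.
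\item For the bundle $C\oplus DC$, the map $\iota$ is injective on two-forms.
\item The intersection $C^2\cap C_{-\alpha}C^2$ is non-zero.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with two observations that hold for any bundle. For $b,b'\in B^+$ we have $\bar\iota(\exd b\wedge\exd b')=[bb'_{(1)}]\wedge[b'_{(2)}]$, and such elements span $\bar\iota(\Phi^2)$. For $r=\sum y\oby y'\in R$ this gives
\begin{equation}\label{pair}
\langle\bar\iota(\exd b\wedge\exd b'),r\rangle=\sum y_{(1)}(b)\,(y_{(2)}y')(b').
\end{equation}
A summand vanishes if $y$ or $y'$ lies in $C$. On $DH^\circ\oby DH^\circ$ the expression is balanced over $H^\circ$, and replacing $y'$ by $y'Z$ multiplies it by $\e(Z)$. So (\ref{pair}) is a function of $p_2(r)\in D\oby D$, where $p_2$ is applied to the component of $r$ in $Y\oby Y$, and this function is the same for all bundles.

Next, take $r'\in Y_-\oby Y_+$ and $r''\in Y_+\oby Y_-$, and put $\rho=\psi(r')$. We have $C^2=C^+C^++C$. So, by (\ref{cross}) and Lemma \ref{pbw}, there is an $r_0\in C^+\oby C^+$ with $r=r'+r''+r_0\in R$ if and only if
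\begin{equation}\label{zero}
\psi(r'')=-(\sigma\oby\id)\rho\qquad\text{and}\qquad m(\gamma\oby\id)\rho\in C^2.
\end{equation}
Every element of $R$ of charge zero is of this form, and $p_2(r)=(\id-\sigma)u$, where $u=(\id\oby\id\oby\e)\rho$.

Suppose that $\iota(\kappa)\neq0$. Then $\bar\iota(\kappa)$ is a non-zero invariant functional on $R$, and so is non-zero on some invariant $r$. By (\ref{pair}), the invariant vector $u$ is non-zero. Thus $\gamma(u)$ is a non-zero multiple of $z_{-\alpha}$, and
\[
\e\big(m(\gamma\oby\id)\rho\big)=\e\gamma(u)\neq0.
\]
By (\ref{zero}), the first statement implies the third.

Now assume the third. By Lemmas \ref{simple} and \ref{factors}, applied to a composition factor of the intersection, there are $\zeta C_\lambda,\zeta C_\mu\subseteq C^2$ with $V_\mu\subseteq V_{-\alpha}\oby V_\lambda$. Here we use that the summands of this tensor product have highest weights congruent modulo $Q_L$, and so are determined by their restrictions to $\mathfrak l'$. Consider the subobject
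\[
N=T_-\oby V_\mu^+\oby V_\lambda^-\oby\bC\zeta\ \subseteq\ T_-\oby T_+\oby\zeta C_\lambda .
\]
It is semisimple, and the same two lemmas show that $m(\gamma\oby\id)N\subseteq\zeta C_\mu$. The contraction $V_\mu^+\oby V_\lambda^-\to T_+$ is non-zero, so the counit maps $N$ onto $T_-\oby T_+$. For $Y=DC$ the map $\psi$ is surjective, so every $\rho\in N$ comes from an element of $R$. Since also $R_\pm\subseteq R$, we conclude that
\[
p_2(R)\supseteq R_+\oplus R_-\oplus(\id-\sigma)(T_-\oby T_+).
\]
For the bundle of Proposition \ref{A} with $z=1$, the opposite inclusion holds by Lemma \ref{pbw}. By (\ref{pair}), an element of $\Phi^2$ which vanishes in $C\oplus DC$ therefore vanishes in that faithful bundle, and so is zero. This proves the second statement, which clearly implies the first.
\end{proof}

The theorem concerns two-forms only. We do not decide, for an arbitrary $C$ satisfying its conditions, whether $C$ is the fibre of a bundle that is faithful in all degrees. This is not needed for the dimension problem, because the bound from degree two is already attained in Section 6.

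\section{The Optimal Dimensions}

\begin{thm}\label{main}
Let $\bC_q[G/L]$ be an irreducible quantum flag manifold, with $0<q<1$, and let $d$ and $\dbc$ be as in the table of Section 1.
\begin{enumerate}
\item There is a faithful bundle of dimension $d$, and a faithful bundle of bicovariant type of dimension $\dbc$. Each can be chosen to have a strong connection, and its basic forms are then the Heckenberger--Kolb de Rham complex.
\item We have $\iota(\kappa)=0$ for every bundle of dimension less than $d$, and for every bundle of bicovariant type of dimension less than $\dbc$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part, use Proposition \ref{C} for $\mathrm{Gr}(n,N)$, Proposition \ref{B} for $\mathrm{LG}_n$, $\mathrm{OG}_n$, and $\mathrm Q_5$, and Proposition \ref{A} in all other cases. For $\bC P^1$ note that $k^2C_{-\alpha}=\bC1$. The remaining claims follow from Corollary \ref{conn} and Proposition \ref{basic}.

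For the second part, suppose that $\iota(\kappa)\neq0$. Let $\zeta_iC_{\lambda_i}$ be the composition factors of $C/\bC1$, so that
\begin{equation}\label{dim}
\dim T=\sum\nolimits_i(\dim V_{\lambda_i})^2+\dim Y\geq\sum\nolimits_i(\dim V_{\lambda_i})^2+2M .
\end{equation}
Regard $W=\bC\oplus\bigoplus_iV_{\lambda_i}$ as a classical representation of the simply connected group $L'$ with Lie algebra $\mathfrak l'$. By Theorem \ref{two}, the objects $C\oby C$ and $C_{-\alpha}\oby C\oby C$ have a common composition factor. By Lemma \ref{simple}, $W^{\oby2}$ and $V_{-\alpha}\oby W^{\oby2}$ then have a common summand, that is,
\[
V_{-\alpha}\subseteq W^{\oby2}\oby(W^*)^{\oby2}.
\]
Hence every element of $L'$ acting trivially on $W$ acts trivially on $V_{-\alpha}$. In particular, each simple factor of $L'$ acts non-trivially on $W$.

The least dimension of a non-trivial representation is $n$ for $SL_n$, $4$ for $\mathrm{Spin}_5$, $n$ for $\mathrm{Spin}_n$ with $n\geq7$, and $27$ for $E_6$. For the Cayley plane, $V_{-\alpha}$ is a half-spin representation of $\mathrm{Spin}_{10}$. So some $V_{\lambda_i}$ does not factor through $SO_{10}$, and has dimension at least $16$. For $\mathrm{Gr}(n,N)$ the sum in (\ref{dim}) is at least the smaller of $n^2+(N-n)^2$ and $n^2(N-n)^2$, which is the former. For $\bC P^1$, Theorem \ref{two} excludes $C=\bC1$. In every case (\ref{dim}) gives $\dim T\geq d$.

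The cases with $\dbc=d+1$ are those in which $\mathfrak l'$ is simple. It remains to exclude, in these cases, a bundle of bicovariant type with $\iota(\kappa)\neq0$ and $\dim T=d$. By (\ref{dim}) and Lemma \ref{factors}, such a bundle is strong, and has $C=\bC1\oplus\zeta C_\lambda$ with $\dim V_\lambda>1$. Now $E_x^n\tl E_x$ and $(K_xF_x)^n\tl F_x$ are non-zero multiples of $E_x^{n+1}$ and $(K_xF_x)^{n+1}$, for all $n\geq1$. Thus $T_\pm\tl U$ is infinite-dimensional, and $Y_\pm\neq T_\pm$. It follows that $Y_+$ is isomorphic to a summand $V_\mu^+\oby V_\lambda^-\oby\bC\zeta$ of $T_+\oby\zeta C_\lambda$. This is a simple module and $\mathfrak l'$ is simple, so $\dim V_\mu=1$. Hence, up to a central grouplike, the coaction on $Y_+$ is the one defined by $\cR$. Likewise, the coaction on $Y_-$ is the one defined by $\cR_{21}^{-1}$, up to a central grouplike. By Lemma \ref{simple}, $Y_-\oby Y_+$ and $Y_+\oby Y_-$ are simple objects.

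The proof of Theorem \ref{two} gives a solution of (\ref{zero}) with $\rho\neq0$. So $(\sigma\oby\id)\psi(Y_-\oby Y_+)$ and $\psi(Y_+\oby Y_-)$ have non-zero intersection, and by simplicity they coincide. Therefore $\tau=\psi^{-1}(\sigma\oby\id)\psi$ is a morphism. On the other hand, (\ref{ptwo}) gives
\[
\tau=\sigma_{Y_-,Y_+}\,\sigma^{-1}\,\sigma_{Y_+,Y_-}^{-1}.
\]
Thus $\sigma$ is a morphism from $Y_-\oby Y_+$ to $Y_+\oby Y_-$, and by Schur's lemma it is proportional to $\sigma_{Y_-,Y_+}$. Up to scalars, these two maps are the braidings defined by $\cR_{21}^{-1}$ and by $\cR$. So $\cR_{21}\cR$ acts as a scalar on $T_+\oby T_-$, which means that the quadratic Casimir of $\mathfrak l'$ takes the same value on all summands. This is false, since there is a trivial summand and, as $M>1$, a non-trivial one.
\end{proof}

For $N\geq3$, the calculi on $\bC_q[SU_N]$ in \cite{OB,CMO,KOS} are proper quotients of an $N^2$-dimensional bicovariant calculus. Since $\dbc=N^2$, the K\"ahler form vanishes in all their extensions to higher forms.

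\begin{eg}
For $\bC P^1$, Proposition \ref{A} gives the two bundles
\[
\mathrm{span}\{1,\,K^2,\,E,\,KF\},\qquad\mathrm{span}\{1,\,K^{-1},\,EK^{-1},\,F\}.
\]
Up to conventions, the first is Woronowicz's three-dimensional calculus, used in \cite{BM,Ma2}, and the second is the calculus of \cite{OB}. For $\bC P^{N-1}$ with $N\geq3$, the first generalises to $\T=\bC1\oplus C_{-\alpha}\oplus D$. By Lemma \ref{kos}, we may apply Proposition \ref{crit} to this bundle with $C'=\widehat C=C$. Then $\Lambda=\G^!$, so that $\Omega^n(A)$ is free of rank $\binom{N^2-1}{n}$. Thus the total space, the fibre, and the base all have their classical ranks in every degree.
\end{eg}

\begin{thebibliography}{99}
\bibitem{BS} P. Baumann, F. Schmitt, Classification of bicovariant differential calculi on quantum groups, \emph{Comm. Math. Phys.} 194 (1998), 71--86.
\bibitem{BM} T. Brzezi\'nski, S. Majid, Quantum group gauge theory on quantum spaces, \emph{Comm. Math. Phys.} 157 (1993), 591--638.
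\bibitem{CDO} A. Carotenuto, F. D\'iaz Garc\'ia, R. \'O Buachalla, A Borel--Weil theorem for the irreducible quantum flag manifolds, arXiv:2112.03305.
\bibitem{CMO} A. Carotenuto, C. Mrozinski, R. \'O Buachalla, A Borel--Weil theorem for the quantum Grassmannians, arXiv:1611.07969.
\bibitem{DLW} A. Del Donno, E. Latini, T. Weber, On the \DJ ur\dj evi\'c approach to quantum principal bundles, arXiv:2404.07944.
\bibitem{DM} J. Donin, A. Mudrov, Reflection equation, twist, and equivariant quantization, \emph{Israel J. Math.} 136 (2003), 11--28.
\bibitem{Du} M. \DJ ur\dj evi\'c, Geometry of quantum principal bundles II, arXiv:q-alg/9412005.
\bibitem{HK1} I. Heckenberger, S. Kolb, Differential calculus on quantum homogeneous spaces, \emph{Lett. Math. Phys.} 63 (2003), 255--264.
\bibitem{HK2} I. Heckenberger, S. Kolb, The locally finite part of the dual coalgebra of quantized irreducible flag manifolds, \emph{Proc. London Math. Soc.} 89 (2004), 457--484.
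\bibitem{HK3} I. Heckenberger, S. Kolb, De Rham complex for quantized irreducible flag manifolds, \emph{J. Algebra} 305 (2006), 704--741.
\bibitem{HL} T. Hibi, N. Li, Chain polytopes and algebras with straightening laws, \emph{Acta Math. Vietnam.} 40 (2015), 447--452.
\bibitem{JL} A. Joseph, G. Letzter, Separation of variables for quantized enveloping algebras, \emph{Amer. J. Math.} 116 (1994), 127--177.
\bibitem{KS} A. Klimyk, K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.
\bibitem{Kr} U. Kr\"ahmer, Dirac operators on quantum flag manifolds, \emph{Lett. Math. Phys.} 67 (2004), 49--59.
\bibitem{KTS} U. Kr\"ahmer, M. Tucker-Simmons, On the Dolbeault--Dirac operator of quantized symmetric spaces, arXiv:1307.7106.
\bibitem{KOS} A. Krutov, R. \'O Buachalla, K. R. Strung, Nichols algebras and quantum principal bundles, arXiv:1701.04394.
\bibitem{Ma1} S. Majid, Classification of bicovariant differential calculi, \emph{J. Geom. Phys.} 25 (1998), 119--140.
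\bibitem{Ma2} S. Majid, Noncommutative Riemannian and spin geometry of the standard $q$-sphere, \emph{Comm. Math. Phys.} 256 (2005), 255--285.
\bibitem{Mt} M. Matassa, K\"ahler structures on quantum irreducible flag manifolds, \emph{J. Geom. Phys.} 145 (2019), 103477.
\bibitem{OB} R. \'O Buachalla, Quantum bundle description of quantum projective spaces, \emph{Comm. Math. Phys.} 316 (2012), 345--373; arXiv:1105.1768.
\bibitem{PP} A. Polishchuk, L. Positselski, \emph{Quadratic Algebras}, Amer. Math. Soc., 2005.
\bibitem{Ta} T. Tanisaki, Differential calculus on quantized irreducible flag manifolds, arXiv:2609.13687.
\bibitem{VY} C. Voigt, R. Yuncken, \emph{Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.
\bibitem{WW} C. Walton, S. Witherspoon, PBW deformations of braided products, \emph{J. Algebra} 504 (2018), 536--567.
\bibitem{Zw} S. Zwicknagl, $R$-matrix Poisson algebras and their deformations, \emph{Adv. Math.} 220 (2009), 1--58.
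\end{thebibliography}

\end{document}
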